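# When is the transition to turbulence in globally coupled maps discontinuous?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study globally coupled Chaté–Manneville maps, for which simulations show a jump from the laminar state to turbulence. We prove that the peak turbulent fraction of sustained intermittent states has a positive lower bound, independent of system size, wherever an explicit function $S(r,\epsilon)$ of the slope and the coupling is nonzero. The zeros of $S$ form a locally finite family of algebraic arcs and points, and the bound fails on every arc. Near an infinite family of these arcs the smallest sustainable fraction vanishes like $1/|\ln|S||$, with a constant that we determine, and stable cycles attain this law. As a consequence, for every slope $r>2$ there are infinitely many windows of stable turbulence, accumulating at zero coupling. There is therefore no maximal slope for sustained turbulence.

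## I. Introduction.

In spatiotemporal intermittency, chaotic activity survives in a medium whose laminar state is absorbing. A basic question is whether this activity can be arbitrarily weak, or whether it must set in with a finite amplitude. The map of Chaté and Manneville [1] is the standard minimal model in which to ask it.

Cosenza and Parravano [2] studied this map under global coupling [3]. Their simulations showed a jump of the turbulent fraction at the boundaries of the turbulent windows, and no turbulence for slopes above $r_{\max}\simeq3.29$. They also proposed an approximate map for the turbulent fraction, with fitted coefficients, which predicts a jump everywhere and a finite $r_{\max}$. Jumps were later reported on random [4] and small-world [5] networks. These findings rest on simulation or approximate closures. The rigorous theory of mean-field coupled maps [6,7] was developed for other local dynamics, mainly expanding or hyperbolic, and we know of no rigorous result on the order of this transition.

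Here we replace the approximate map by an exact balance law. It shows that the character of the transition is decided by one orbit of a one-dimensional map. It also leads to stable turbulent states beyond the phase diagram of Ref. [2]. These states consist of equal clusters following one periodic orbit with shifted phases. Obtaining such states from a single map under constant forcing is an idea of Refs. [8,9], and they are analogues of the splay states of oscillator arrays [10,11].

Section II defines the model and states the results. Section III derives the balance law and proves the discontinuity. Section IV constructs states with a small turbulent fraction, and Section V shows that they are optimal. Section VI discusses the scope of the results.

## II. Globally coupled minimal maps and the turbulence gap.

The system is

$$x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\epsilon h_t,\qquad h_t=\mathbb E f(x_t),\tag{1}$$

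$$f(x)=\begin{cases}r\min(x,1-x),&0\le x\le1,\\ x,&x>1,\end{cases}\tag{2}$$

with $r>2$, $0<\epsilon<1$ and states in the invariant interval $[0,r/2]$. The label $i$ ranges over a probability space $(\Omega,P)$ with mean $\mathbb E$. This includes the system of $N$ elements, where $P$ is uniform on $\{1,\dots,N\}$, and the limit $N=\infty$. We write

$$b=1-\epsilon,\qquad a=rb,\qquad g(x)=f(x)-x .$$

An element is turbulent if $x\le1$ and laminar otherwise. The turbulent fraction is $F_t=P(x_t\le1)$. Its mean and its peak are

$$\langle F\rangle=\limsup_{T\to\infty}\frac1T\sum_{t<T}F_t,\qquad F^*=\limsup_{t\to\infty}F_t .$$

An orbit is *sustained* if $\langle F\rangle>0$. For finite $N$ this just means that it never becomes entirely laminar. It is *intermittent* if almost every element is laminar at infinitely many times. A *stable cycle* is a periodic orbit of a finite system that avoids the break points $1/2$ and $1$ and has all its multipliers inside the unit circle.

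Define the *gap*

$$G(r,\epsilon)=\inf F^*,$$

where the infimum runs over all sustained intermittent orbits of all system sizes, and equals $1$ if there are none. A lower bound on $G$ near a parameter point means that intermittent turbulence cannot grow continuously out of the laminar state there.

The *test orbit* is that of an element placed at the threshold in a field equal to $1$:

$$\xi_0=1,\qquad \xi_{k+1}=bf(\xi_k)+\epsilon .\tag{3}$$

Let $n\ge2$ be the first time at which $\xi_n>1$, and set

$$S(r,\epsilon)=\sum_{k=0}^{n-1}g(\xi_k),\qquad \Gamma=\{S=0\}.\tag{4}$$

If there is no such time, we set $n=\infty$ and $S=-\infty$. This happens whenever $a\le1$, because (3) then maps $[\epsilon,1]$ into itself.

**Theorem 1.** *Suppose $S(r_0,\epsilon_0)\ne0$. There are $\eta>0$ and a neighborhood of $(r_0,\epsilon_0)$ in which $G\ge\eta$. In this neighborhood $F^*\ge\eta$ also holds for every stable cycle, and for every sustained orbit whose initial distribution has a density. If $S(r_0,\epsilon_0)<0$, it holds for all sustained orbits, and moreover $\langle F^2\rangle\ge c\langle F\rangle$ with a uniform $c>0$.*

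**Theorem 2.** *The set $\Gamma$ is closed in the parameter domain and is a locally finite union of algebraic arcs and points. For fixed $r$, its couplings can accumulate only at $0$. At every non-isolated point of $\Gamma$, the lower limit of $G$ is zero.*

Thus the transition is discontinuous exactly off $\Gamma$, with the possible exception of isolated points of $\Gamma$.

The function $S$ is elementary. For $1/r<\epsilon\le1/2$ it equals $(r-1)\epsilon-1$, and for $1/2\le\epsilon<1-1/r$ it equals $r-1-(r+1)\epsilon$. In particular, $S<0$ whenever $r<3$ and $\epsilon>1/r$.

Call a point of $\Gamma$ *principal* if $\xi_k<1/2$ for $1\le k<n$.

**Theorem 3.** *In a neighborhood of a principal point, $G=0$ on $\Gamma$, and off $\Gamma$*

$$\frac{n}{G(r,\epsilon)}=\frac{\ln|S(r,\epsilon)|}{\ln(1-\epsilon)}+O(1).\tag{5}$$

*The same is true if the infimum defining $G$ is restricted to intermittent stable cycles with constant $F_t$.*

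**Theorem 4.** *For every $r>2$ and all large $n$ there is a principal point $(r,\epsilon_n)$ with escape time $n$ and $\epsilon_n\sim(r-1)r^{-n}$. For every coupling in an open interval around $\epsilon_n$:*

*(i) every sufficiently large system has a stable cycle with $0<F_t<1$;*

*(ii) there is a probability density, positive on $[0,r/2]$, such that $N$ independent initial values drawn from it stay turbulent forever ($F_t>0$ for all $t$) with probability at least $1-Ce^{-cN}$.*

## III. Balance law for the turbulent fraction.

Below, $C$ and $c$ are positive constants. Unless stated otherwise, they are uniform in a neighborhood of the parameters and do not depend on the orbit, on the system size or on $\eta$.

Let $m_t=\mathbb E x_t$. Averaging (1) gives $m_{t+1}=h_t$, and hence the balance law

$$m_{t+1}-m_t=\mathbb E g(x_t).\tag{6}$$

Since $g$ vanishes on laminar elements, only turbulent elements move the mean. Since also $|g|\le r/2$, $f\ge0$, and $f>1$ on laminar elements,

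$$|h_t-h_{t-1}|\le rF_t/2,\qquad h_t\ge1-F_t .\tag{7}$$

A single element obeys

$$x_{t+1}-x_t=b\,g(x_t)+\epsilon(h_t-x_t).\tag{8}$$

Call a time interval $I$ *quiet* if $F_t\le\eta$ throughout it. A *run* of an element is a maximal block of consecutive times in $I$ at which it is turbulent. Its *gain* is the sum of $g(x_t)$ over the block. A run is an *excursion* if the times just before and just after it belong to $I$.

**Lemma 1.** *For small $\eta$, a run of length $\ell$ has gain at most $C-c\ell$. If it starts at time $s$ and $\ell\ge2$, then*

$$b\times\text{gain}\le x_{s+\ell}-x_s-c\ell .$$

*The same bounds hold for initial segments of the test orbit lying in $[0,1]$.*

*Proof.* During a run, $e_t=h_t-x_t\ge-\eta$. Consider two consecutive times $t,t+1$ of the run. If $1-x_t\ge1/(2r)$, then $e_t\ge1/(2r)-\eta$. Otherwise $f(x_t)<1/2$, and

$$e_{t+1}=h_{t+1}-h_t+b\,(h_t-f(x_t))\ge b(1/2-\eta)-r\eta/2 .$$

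In both cases $e_t+e_{t+1}\ge b/(4r)$ for small $\eta$. Summing (8) proves the second bound. The first follows from it, and is trivial for $\ell=1$. The test orbit is the case $h_t\equiv1$. ∎

**Lemma 2.** *Fix $(r_0,\epsilon_0)$, and let $n$ and $S$ be evaluated there. For nearby parameters and small $\eta$:*

*(i) If $n<\infty$, a run that does not start at the first time of $I$ lasts exactly $n$ steps, unless $I$ ends first. Its values and its exit value are as close as desired to $\xi_0,\dots,\xi_n$.*

*(ii) If $S\neq0$, the gain of an excursion of length $\ell$ has the sign of $S$ and modulus at least $c\ell$.*

*Proof.* If $x_{s-1}>1\ge x_s$, then (1) and (7) give $1-\eta\le h_{s-1}<1$ and $1-\epsilon\eta\le x_s\le1$. By (7), the field stays within $O(\eta)$ of $1$ for any fixed number of steps. The map $f$ is Lipschitz on $[0,1]$. So, given $L$ and $\delta$, we can arrange that

$$|x_{s+k}-\xi_k|\le\delta\qquad\text{for }k\le\min(\ell,n,L).$$

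Suppose $n<\infty$. Then $\xi_k<1$ for $1\le k<n$, since $\xi_k=1$ would make the test orbit periodic. Taking $L=n$ proves (i). It also proves (ii) in this case, because the gain is close to $S$.

Suppose $n=\infty$. Choose $L$ so that Lemma 1 bounds the gain by $-c\ell/2$ for $\ell\ge L$. If $\ell<L$, then $\ell\ge2$ because $\xi_1=\epsilon<1$, and $x_{s+\ell}-x_s\le\delta+\epsilon\eta$ because $\xi_\ell\le1$. The second bound of Lemma 1 now gives (ii). ∎

*Proof of Theorem 1.* By (6), the mean over elements of the total gain in a finite quiet interval is at most $r/2$ in modulus. The mean total length of the runs is $\sum_{t\in I}F_t$. Each element has at most two runs that are not excursions.

**The case $S<0$.** Lemmas 1 and 2 give $\sum_{t\in I}F_t\le C$ for every quiet interval. Let $B_T$ count the times $t<T$ with $F_t>\eta$. These times cut $[0,T)$ into at most $B_T+1$ quiet intervals, so

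$$\sum_{t<T}F_t\le C(1+B_T)\le C\Big(1+\eta^{-2}\sum_{t<T}F_t^2\Big).$$

All the assertions for $S<0$ follow.

**The case $S>0$.** Here $n<\infty$ and $a>1$. Suppose $F^*<\eta$, and shift time so that $[0,\infty)$ is quiet. Let $\tau$ be the first laminar time of an element.

In $[0,T)$, the initial run has length $\min(\tau,T)$, and its gain is at least $-\min(\tau,T)$ because $g\ge-1$. Any other run cut off at $T$ has length at most $n$. Lemma 2 therefore gives

$$\sum_{t<T}F_t\le C\big(1+\mathbb E\min(\tau,T)\big).$$

If $\tau<\infty$ almost surely, the right side is $o(T)$ and the orbit is not sustained. This proves $G\ge\eta$. It remains to show that $\tau<\infty$ almost surely in the other two cases of the theorem.

*Orbits with a density.* The distribution has a density at all times, since each step is piecewise affine with nonzero slopes. Choose $\delta$ and $\eta$ so small that

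$$a(1/2-\delta)+\epsilon(1-\eta)>1 .$$

Then every point of $H=[1/2-\delta,1/2+\delta]$ becomes laminar in one step. Let $\Lambda$ be the set of initial values that stay turbulent forever in the given field $(h_t)$. Take $x\in\Lambda$, with orbit $x_k\notin H$, and take $0<\rho<\delta$. Let $k\ge1$ be the first time with $\rho a^k\ge|x_k-1/2|$. Then $\rho a^k\le a/2$.

Extend the two tent branches to the real line. The first $k$ steps map $[x-\rho,x+\rho]$ affinely onto an interval of length at most $a$ that contains $x_k$ and $1/2$, and hence half of $H$. So a proportion at least $\delta/a$ of $[x-\rho,x+\rho]$ lies outside $\Lambda$. Thus $\Lambda$ has no density point, and it is Lebesgue null.

*Stable cycles.* Suppose a nonempty set $\Pi$ of elements is always turbulent. Every other element is always laminar, or alternates between excursions of length $n$ and laminar phases. An excursion ends above $1+u/2$, where $u=\xi_n-1$. Since $h_t\ge1-\eta$, the following laminar phase has a length $L$ with $b^Lu/2\le\eta$. For small $\eta$ this gives $a^nb^L\le b^{(n+L)/2}$. Hence any product of $j$ consecutive factors $|bf'|$ along such an element is at most $Cb^{j/2}$.

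Take a tangent vector $v_0\neq0$ supported on $\Pi$. It evolves by

$$v_{t+1}=bf'(x_t)v_t+\epsilon\,\mathbb Ev_{t+1}.$$

Put $V_t=\max_\Pi|v_t|$ and $U_t=\max_{s\le t}|\mathbb Ev_s|$. Then $|v_t|\le CU_t$ off $\Pi$, and $U_0\le\eta V_0$. Linearizing (6), we obtain

$$U_{t+1}\le U_t+C\eta(U_t+V_t),\qquad V_{t+1}\ge aV_t-U_{t+1}.$$

Let $\kappa=(a-1)/2$. For small $\eta$, the inequality $U_t\le\kappa V_t$ propagates by induction, and $V_{t+1}\ge(1+\kappa/2)V_t$. This contradicts stability. ∎

## IV. States with a small turbulent fraction.

Let $X_0,\dots,X_{K-1}$ be a periodic orbit of the forced map $x\mapsto bf(x)+\epsilon h$, with $h$ constant. Suppose that

$$\sum_{k<K}g(X_k)=0 .\tag{9}$$

Summing the recursion over a period gives $h=K^{-1}\sum_kf(X_k)$. So $K$ elements placed at these points form a periodic orbit of (1).

We look for orbits that are turbulent at steps $0,\dots,n-1$ and laminar afterwards, so that $F_t\equiv n/K$. Write $X_0=1-y$, $h=1-d$ and $\theta=b^{K-n}$. In the laminar phase $X_k-h$ is multiplied by $b$ at each step. The orbit therefore closes if

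$$d-y=\theta\,(X_n-1+d).\tag{10}$$

It has the required form if $y$ and $d$ are small and

$$0<y<\epsilon d .\tag{11}$$

Indeed, the first inequality says that $X_0<1$, and the second that $X_{K-1}>1$.

*Proof of Theorem 2.* Where $n<\infty$, it is locally constant and $S$ is continuous. Near a point with $n=\infty$, the proof of Lemma 2, applied with $h_t\equiv1$, gives $S<0$. So $\Gamma$ is closed.

By Lemma 1, $n$ is bounded on compact subsets of $\Gamma$. Only finitely many sequences of branches occur there, so $\Gamma$ is locally semialgebraic. For a fixed sequence of branches and fixed $r$, the point $\xi_k$ is a polynomial of degree exactly $k$ in $\epsilon$, and $S$ has degree $n-1\ge1$. Also, $\Gamma$ has no points with $\epsilon\ge1-1/r$. This proves the first two sentences of the theorem.

Next we show that $S$ changes sign at all but locally finitely many points of $\Gamma$. Use $(a,\epsilon)$ as coordinates and fix the sequence of branches. Each $\xi_k$ with $k\ge1$ is then a polynomial of degree one in $\epsilon$. By (8), $bS$ equals the polynomial

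$$Q(a,\epsilon)=\xi_n-1-\epsilon\sum_{k=1}^{n-1}(1-\xi_k),\tag{12}$$

which is at most quadratic in $\epsilon$.

At $a=0$ we have $\xi_k=\epsilon$ and $Q=-(1-\epsilon)(1+(n-1)\epsilon)$. So the discriminant of $Q$ in $\epsilon$ is a nonzero polynomial in $a$. The same holds for the resultants of $Q$ with each $\xi_k-1/2$.

Moreover, $Q(a,\cdot)$ is not identically zero for any $a>1$. At the formal value $\epsilon=(1-a)/2$ we have $\xi_k-1/2=\pm a^k/2$, whence

$$2|Q|\ge a^n-1-(a-1)\sum_{k=1}^{n-1}a^k=a-1>0 .$$

Consequently, all but finitely many zeros of $Q$ with $a>1$ are simple in $\epsilon$ and have all $\xi_k\neq1/2$. Where such a zero is a point of $\Gamma$ with these branches, $S$ changes sign.

Now take a non-isolated point of $\Gamma$. Every small disc around it contains two points where $S$ has opposite signs. On the segment joining them, set $y=\epsilon d/2$. For large $K$, Eq. (10) is a fixed-point equation for a contraction in $d$. Its solution is positive, is $O(\theta)$, and is continuous in the parameters. Condition (11) holds.

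The left side of (9) is then continuous and equals $S+O(\theta)$. For large $K$ it therefore vanishes somewhere on the segment, and there $G\le n/K$. ∎

At principal points these cycles are explicit and stable.

**Lemma 3.** *Near a principal point there are $K_0$ and $c>0$ with the following property. If $K\ge K_0$ and $|S|\le cb^K$, the system of $K$ elements has an intermittent stable cycle with $F_t\equiv n/K$.*

*Proof.* For $1\le k\le n$ and small $y,d$,

$$\xi_k=\epsilon(1+a+\dots+a^{k-1}),\qquad X_k=a^ky+(1-d)\xi_k .$$

Also $S=(r-1)\sum_{k=1}^{n-1}\xi_k-1$. Put $u=\xi_n-1>0$ and $\alpha=r+1+(r-1)\sum_{k=1}^{n-1}a^k$. Equations (9) and (10) become

$$\alpha y-(1+S)d=-S,\qquad d-y=\theta\,(u+a^ny-ud).\tag{13}$$

For $|S|\le c\theta$ their solution is

$$y=\theta\Big[\frac{u}{\alpha-1}+O(c+\theta)\Big],\qquad d=\theta\Big[\frac{\alpha u}{\alpha-1}+O(c+\theta)\Big].$$

Since $\epsilon a^k=\xi_{k+1}-\xi_k$, we have $\epsilon\alpha=2\epsilon+(r-1)\xi_n>1$. Hence (11) holds when $c$ and $\theta$ are small, and the cycle exists.

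Its slopes are $\sigma_0=-r$, $\sigma_k=r$ for $1\le k<n$, and $\sigma_k=1$ for $n\le k<K$. Label perturbations by their position on the cycle, modulo $K$. One step acts on them by the matrix

$$(Av)_{k+1}=b\sigma_kv_k+\epsilon\bar v,\qquad \bar v=\frac1K\sum_k\sigma_kv_k .$$

Suppose $A$ has an eigenvalue $1/w$ with $|w|\le1$, so that $v_{k+1}=w(b\sigma_kv_k+\epsilon\bar v)$. If $\bar v=0$, then $v=0$ as soon as $r^nb^K<1$. So we may normalize $\bar v=1$.

Let $\zeta=\epsilon w/(1-bw)$, which satisfies $|\zeta|\le1$. The laminar steps give

$$v_0-\zeta=(bw)^{K-n}(v_n-\zeta).$$

Since $|v_n|\le C(1+|v_0|)$, it follows that $v_0=\zeta+O(\theta)$. Averaging the recursion gives $K^{-1}\sum_kv_k=w$. Therefore

$$K(1-w)=\sum_{k<n}(\sigma_k-1)v_k=\Phi(w)+O(\theta),\tag{14}$$

where $\Phi(w)$ is the middle sum computed from $v_0=\zeta$. It is bounded and Lipschitz on the closed unit disc, independently of $K$.

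At $w=1$ we have $\zeta=1$ and $v_k=\xi_k-a^k$ for $1\le k<n$. So $\Phi(1)=1+S-\alpha<0$. Equation (14) first gives $w=1+O(1/K)$, and then

$$K(\operatorname{Re}w-1)=\alpha-1-S+O(1/K)>0 .$$

This contradicts $|w|\le1$. The multipliers are the eigenvalues of $A^K$, so the cycle is stable. ∎

**Example.** The curve $\epsilon=1/(r-1)$, $r>3$, consists of principal points with $n=2$. Take $r=4$, $\epsilon=1/3$, $K=24$ and $\theta=(2/3)^{22}$. Equations (13) give $y=\theta/(54-19\theta)$ and $d=13y$, so

$$X_0=1-y,\qquad X_1=\tfrac13(1-5y),\qquad X_k=1-13y+12y\,(3/2)^{24-k}\quad(2\le k\le23).$$

For $|w|\le1$ we have $|v_2|\le(64|v_0|+11)/9$, and hence $|v_0-\zeta|<10\theta$. Equation (14) reads

$$72-118w+58w^2=-(3-2w)(5+8w)(v_0-\zeta).$$

The quadratic has two complex roots of modulus $\sqrt{72/58}$, so the left side exceeds $0.7$ in modulus. The right side is below $650\theta<0.1$. This cycle is therefore stable. It has two turbulent elements at all times, at a slope well above $3.29$.

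The next lemma shows that stability is uniform in the system size. Its constants may depend on the cycle.

**Lemma 4.** *Fix a cycle from Lemma 3 and a small $\rho>0$. Suppose $\Omega$ contains disjoint sets $\Omega_0,\dots,\Omega_{K-1}$ with $|P(\Omega_j)-1/K|\le\rho$ and $|x_0-X_j|\le\rho$ on $\Omega_j$. Then $|F_t-n/K|\le C\rho$ for all $t$. If $\Omega$ is finite and these sets cover it, the orbit converges to a stable cycle.*

*Proof.* As long as the elements of each $\Omega_j$ use the same branches as $X_{j+t}$, let $v_k(t)$ be the mean of $x_t-X_k$ over $\Omega_{k-t}$. The remaining elements have mass at most $K\rho$, and $f$ is bounded. Hence

$$v(t+1)=Av(t)+O(\rho).$$

The spectral radius of $A$ is less than one, so $v(t)=O(\rho)$ uniformly in $t$.

Differences within each $\Omega_j$ are multiplied by $-r^nb^K$ per period, so they also remain $O(\rho)$. The cycle avoids the break points. For small $\rho$, induction now shows that the branches are followed forever, which gives the bound on $F_t$.

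In the finite case the period map is affine on this itinerary. On differences its linear part is $-r^nb^K$, and on cluster means it is $A^K+O(\rho)$. Its spectral radius is therefore less than one. ∎

*Proof of Theorem 4.* Put $\epsilon=\mu(r-1)r^{-n}$. Using the left branch at steps $1,\dots,n-1$,

$$S+1=(r-1)\epsilon\,a^{n-1}\sum_{j=1}^{n-1}ja^{-j}\longrightarrow\mu\qquad(n\to\infty),$$

uniformly for complex $\mu$ with $|\mu-1|\le1/2$. By Rouché's theorem this expression for $S$ has exactly one zero in the disc. The zero is simple and real, and it tends to $1$.

At this zero the $\xi_k$ increase with $k$, and $\xi_{n-1}\to1/r<1/2$. So the assumed branches are the true ones. Equation (12) gives $\xi_n>1$, and the point is principal.

Fix a large $K$. Lemma 3 applies on an open interval of couplings around $\epsilon_n$. Part (i) follows from Lemma 4, by dividing $N\ge\max(K,1/\rho)$ elements into $K$ nearly equal groups.

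For (ii), choose a positive density giving each of the disjoint intervals $[X_j-\rho,X_j+\rho]$ a mass within $\rho/2$ of $1/K$. By Hoeffding's inequality, the hypothesis of Lemma 4 holds with probability at least $1-2Ke^{-N\rho^2/2}$. ∎

## V. Logarithmic law for the gap.

We now prove Theorem 3. Lemma 3 gives $G=0$ on $\Gamma$. Off $\Gamma$, the largest $K$ that it allows gives

$$n/G\ge\ln|S|/\ln b-C .$$

In particular, $G$ is small near the principal point. For the converse it suffices to prove the following statement, and then let $\eta$ decrease to $G$:

*Near a principal point and for small $\eta$, a sustained intermittent orbit with $F_t\le\eta$ for all $t\ge0$ can exist only if*

$$|S|\le Cb^{\,n/\eta}.\tag{15}$$

In this section $\xi_k$ and $S$ refer to the current parameters, and $o(1)$ refers to $t\to\infty$ along the given orbit.

**Step 1: the balance.** Let $p_t=P(x_{t-1}>1\ge x_t)$ be the mass entering turbulence at time $t$, with $p_t=0$ for $t\le0$. Let $\omega_t=P(\tau>t)$ be the mass still in its initial run. By intermittency, $\omega_t\to0$. By Lemma 2(i),

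$$F_t=\omega_t+\sum_{k<n}p_{t-k}.\tag{16}$$

Put

$$M_t=m_t-1,\qquad D_t=M_{t+1}-M_t,\qquad W_t=\sum_{j<n}|M_{t+j}| .$$

If $p_s>0$, then $-\eta\le M_s<0$, and the entering elements have $0\le1-x_s\le\epsilon|M_s|$. Hence $|x_{s+k}-\xi_k|\le CW_s$ for $k<n$. The balance law (6) becomes

$$D_t=\sum_{k<n}g(\xi_k)\,p_{t-k}+R_t+o(1),\qquad |R_t|\le C\sum_{k<n}p_{t-k}W_{t-k}.\tag{17}$$

Because the point is principal, $g(\xi_k)>0$ for $1\le k<n$.

**Step 2: the laminar reference level.** Define $Z_0=0$ and $Z_{t+1}=bZ_t+\epsilon M_{t+1}$. Each laminar step of an element multiplies $x_t-1-Z_t$ by $b$.

If $p_s>0$, then $|M_{s+j}|\le\eta(1+r|j|/2)$ by (7), and so $|Z_{s+n}|\le C\eta$. It follows that

$$x-1-Z>0\quad\text{at the end of every excursion.}\tag{18}$$

Set

$$J=n(\lfloor1/\eta\rfloor-1),\qquad \varphi_t=\sum_{j\ge0}b^{\max(j,J)}p_{t-j}.$$

We claim that

$$Z_t\ge-C\varphi_t-o(1).\tag{19}$$

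Let $j_*$ be the least $j\ge J$ with $p_t+\dots+p_{t-j}\ge1/2$. If this exceeds $\lfloor t/2\rfloor$ or does not exist, take $j_*=\lfloor t/2\rfloor$ instead.

By (16), any $J$ consecutive values of $p$ sum to at most $1-\eta$. So the mass entering during $(t-j_*,t]$ is at most $1-\eta$. For large $t$ we also have $\omega_{t-j_*}<\eta$. Hence a set of elements of positive measure is laminar from time $t-j_*+n$ to time $t$. For these elements,

$$0<x_t-1\le Z_t+Cb^{j_*}.$$

Either $b^{j_*}\le2\varphi_t$, or $j_*=\lfloor t/2\rfloor$. This proves (19).

**Step 3: the mean field is nearly constant.** Call $t$ *active* if $p_t>\omega_{\lfloor t/2\rfloor}$. At an active time, a positive mass of entering elements finished its initial run by time $\lfloor t/2\rfloor$. Such an element has either been laminar since then, or its latest run was an excursion. In both cases $x_t-1-Z_t\ge-o(1)$, by contraction or by (18). Since $x_t\le1$, we obtain

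$$Z_t\le o(1)\quad\text{at active times.}$$

We combine this with (19) and the identities

$$\epsilon D_t=Z_{t+1}-(1+b)Z_t+bZ_{t-1},\qquad \epsilon M_{t+1}=Z_{t+1}-bZ_t .$$

At active times they give

$$D_t\ge-C(\varphi_{t-1}+\varphi_{t+1})-o(1),\qquad M_{t+1}\ge-C\varphi_{t+1}-o(1).\tag{20}$$

There $M_t<0$, so $|M_t|=D_t-M_{t+1}$. Consequently, at active times,

$$W_t\le C\Big(\varphi_{t+1}+\sum_{j<n}|D_{t+j}|\Big)+o(1).\tag{21}$$

At inactive times $p_t=o(1)$. The other terms of the sum in (17) are nonnegative, so

$$D_t\ge-|R_t|-o(1).\tag{22}$$

**Step 4: averaging.** Choose a sequence of time horizons along which the time averages of the bounded sequences above converge, with that of $F$ positive. Denote these limits by $[\,\cdot\,]$. They are unchanged by time shifts.

Since $M_t$ is bounded, $[D]=0$. So $[|D|]$ is twice the average of the negative part of $D$. From (17), (20) and (22),

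$$[|D|]\le C([\varphi]+[pW]).$$

From (21) and $p_t\le\eta$,

$$[pW]\le C\eta([\varphi]+[|D|]).$$

For small $\eta$ these two bounds imply $[pW]\le C\eta[\varphi]$. By its definition, $[\varphi]=(J+1/\epsilon)\,b^J[p]$.

Averaging (17) gives $0=S[p]+[R]$. Therefore

$$|S|\,[p]\le C[pW]\le C\eta\,(J+1/\epsilon)\,b^J[p]\le Cb^{\,n/\eta}[p].$$

By (16), $n[p]=[F]>0$. This proves (15), and with it Theorem 3. ∎

## VI. Conclusions.

Weak turbulence keeps the mean field near the threshold whenever elements are being reinjected. Each excursion then resembles the test orbit and shifts the mean state by an amount proportional to $S$. The mean is bounded, so this cannot continue unless $S$ is nearly zero. This proves the discontinuity seen in Ref. [2], in terms of the peak turbulent fraction, for almost all parameters and uniformly in the system size.

On the arcs of $\Gamma$ the gap closes. The zeros $\epsilon_n$ are simple, so Theorem 3 gives

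$$G(r,\epsilon)\sim\frac{n\ln(1-\epsilon_n)}{\ln|\epsilon-\epsilon_n|}\qquad(\epsilon\to\epsilon_n).$$

The logarithm is the time an element needs to relax exponentially back to the threshold. A similar mechanism produces logarithmic laminar lengths in single discontinuous maps [12]. Because the gap closes so slowly, the transition will look discontinuous even close to $\epsilon_n$.

Stable turbulence exists for every slope and at arbitrarily weak coupling. It also exists with arbitrarily small turbulent fractions. The maximal slope and the threshold fraction found in Ref. [2] are therefore properties of the initial ensemble used there. Our cycles have small basins, so they do not conflict with those simulations.

Three limits of the results should be stated:

1. The gap concerns $F^*$. It gives $\langle F\rangle\ge\eta/q$ when $F_t$ has period $q$. For $S<0$ it also gives $\langle F\rangle+\operatorname{Var}(F)/\langle F\rangle\ge c$ whenever the time averages exist. It does not exclude a mean that tends to zero through increasingly rare bursts of finite size.
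2. The sharp law (5) is proved only near principal points.
3. We have not located the critical boundary for a prescribed random ensemble.

## References

[1] H. Chaté and P. Manneville, Physica D **32**, 409 (1988).

[2] M. G. Cosenza and A. Parravano, "Turbulence in globally coupled maps," Phys. Rev. E **53**, 6032 (1996); arXiv:chao-dyn/9603004.

[3] K. Kaneko, Physica D **41**, 137 (1990).

[4] D. Volchenkov, S. Sequeira, Ph. Blanchard and M. G. Cosenza, "Transitions to intermittency and collective behavior in randomly coupled map networks," arXiv:nlin/0104030.

[5] M. G. Cosenza and K. Tucci, "Turbulence in small-world networks," arXiv:nlin/0112037.

[6] G. Keller, "An ergodic theoretic approach to mean field coupled maps," in *Fractal Geometry and Stochastics II* (Birkhäuser, 2000).

[7] J.-B. Bardet, G. Keller and R. Zweimüller, "Stochastically stable globally coupled maps with bistable thermodynamic limit," arXiv:0812.4040.

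[8] T. Shinbrot, Phys. Rev. E **50**, 3230 (1994).

[9] A. Parravano and M. G. Cosenza, "Cluster dynamics in systems with constant mean field coupling," arXiv:chao-dyn/9808009.

[10] D. Aronson, M. Golubitsky and J. Mallet-Paret, Nonlinearity **4**, 903 (1991).

[11] R. Zillmer, R. Livi, A. Politi and A. Torcini, "Stability of the splay state in pulse-coupled networks," arXiv:0705.2811.

[12] M. Bauer, S. Habip, D. R. He and W. Martienssen, Phys. Rev. Lett. **68**, 1625 (1992).
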